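\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vti}{\vartheta_\infty}
\newcommand{\vu}{{\bm u}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\vw}{{\bm w}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}t'}
\newcommand{\intR}[1]{\int_{R^3} #1 \dx}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A short proof of convergence to equilibrium for the Navier--Stokes--Fourier system in the whole space}
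\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of the Navier--Stokes--Fourier system in $R^3$ with finite mass and a prescribed temperature $\vti$ at infinity. Chiodaroli and Feireisl proved that these solutions tend to the state $\vr = 0$, $\vt = \vti$, $\vu = 0$ in the sense of time averages. We give a short proof that needs no bounded absorbing set. A renormalization of the equation of continuity, with parameter $1/T$, bounds the energy and the total dissipation up to time $T$ by a multiple of $\log T$. A single pressure estimate then yields the theorem, with algebraic rates of convergence.
\end{abstract}

\section{Introduction}

A finite mass of viscous gas that is free to expand in the whole space should thin out, come to rest, and take on the ambient temperature. For weak solutions of the Navier--Stokes--Fourier (NSF) system this was confirmed, in the sense of time averages, by Chiodaroli and Feireisl \cite{CF}. The purpose of this note is to simplify the proof of their theorem.

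\subsection{Navier--Stokes--Fourier system}

The density $\vr$, the temperature $\vt$ and the velocity $\vu$ are governed in $(0,\infty) \times R^3$ by
\begin{align}
\partial_t \vr + \Div (\vr \vu) &= 0, \label{i1} \\
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \Grad p &= \Div \mathbb{S}, \label{i2} \\
\partial_t (\vr e) + \Div (\vr e \vu) - \Div (\kappa(\vt) \Grad \vt) &= \mathbb{S} : \Grad \vu - p \, \Div \vu - \lambda (\vt^4 - \vti^4). \label{i3}
\end{align}
Here $p$ is the pressure, $e$ the specific internal energy, $\lambda \geq 0$ the coefficient of radiative cooling, and
\[
\mathbb{S} = \mu(\vt) \Big( \Grad \vu + \Grad \vu^t - \frac23 \Div \vu \, \mathbb{I} \Big) + \eta(\vt) \Div \vu \, \mathbb{I}
\]
the viscous stress. The total mass is finite, and $(\vr, \vt, \vu) \to (0, \vti, 0)$ as $|x| \to \infty$, with a constant $\vti > 0$.

\subsection{Convergence to equilibrium}

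For isentropic flows the energy is non--negative and non--increasing, and convergence to equilibrium was established by Feireisl and Petzeltov\'a \cite{FP}. For the NSF system, the non--increasing quantity is the ballistic energy. It contains a term of the type $\vr \log \vr$, whose integral is not bounded below when the mass spreads out. The same loss of sign occurs for isothermal fluids, where Carles, Carrapatoso and Hillairet \cite{CCH} treat it by a time dependent rescaling.

The only earlier proof of convergence for the present problem that we know of is the one in \cite{CF}. There, the logarithmic term is removed by means of the renormalized equation of continuity, truncated at a fixed level $k$, at the price of a source term of size $\sqrt{k} \| \Div \vu \|_{L^2}$. This settles the velocity and the temperature. The density is reached through a pressure estimate, which involves the supremum of the energy in time. To control this supremum, the authors construct a bounded absorbing set \cite[Section 5]{CF}. The construction uses decompositions of the pressure and of the entropy, upper and lower bounds for a modified energy, a dichotomy on time intervals of unit length, and an induction over these intervals.

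Our observation is that a uniform bound on the energy is unnecessary. On a time interval of length $T$ we take
\[
k = \frac1T .
\]
The accumulated source term is then of order one, and the truncation costs only $\log (1/k) = \log T$. Hence both the energy and the total dissipation are $O(\log T)$. The terms of the pressure estimate that involve the energy are therefore $O(\log^2 T)$, and they disappear after division by $T$. This removes the whole construction described above. The constitutive relations enter only through two one--sided bounds, and the result comes with rates.

The two tools we use are not new. Renormalization at a small density level, with its $\sqrt{k}$ bound, is taken from \cite[Section 4.2]{CF}. Test functions of the form $\Grad \Del^{-1} [b(\vr)]$ go back to Lions \cite{Li}, and we estimate the resulting terms essentially as in \cite[Section 4.3]{CF}. Their analogues on bounded domains were used by Peng and Shi \cite{PS} to obtain decay rates for barotropic flows. All estimates are proved below. Apart from standard real analysis, we rely only on the Sobolev inequality and the classical bounds \eqref{CZ} for the Newtonian potential.

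Section \ref{W} lists the hypotheses, and Section \ref{M} states the theorem. The energy and pressure estimates are derived in Section \ref{U} and combined in Section \ref{L}. Section \ref{C} contains two complements.

\section{Hypotheses, weak solutions}
\label{W}

We write $\| \cdot \|_q$ for the norm of $L^q(R^3)$. The space $D^{1,2}_0$ is the completion of $C^\infty_c(R^3)$ in the norm $\| \Grad v \|_2$. It contains $W^{1,2}(R^3)$, and its elements satisfy the Sobolev inequality $\| v \|_6 \leq C \| \Grad v \|_2$. Every hypothesis below is contained in \cite[Section 2]{CF}; we omit those that our proof does not use.

\subsection{Constitutive relations}
\label{cr}

Let $a \geq 0$ and $Z = \vr \vt^{-3/2}$. The pressure, the internal energy and the entropy are given by
\begin{equation} \label{c1}
p = p_m + \frac{a}{3} \vt^4, \quad \vr e = \frac32 p_m + a \vt^4, \quad \vr s = \vr \cS(Z) + \frac{4a}{3} \vt^3, \quad p_m = \vt^{5/2} P(Z),
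\end{equation}
with $\vr \cS(Z) = 0$ where $\vr = 0$. We assume that $P \in C^1[0,\infty)$ and, for all $Z > 0$,
\begin{equation} \label{c2}
P(Z) \geq \underline{P} Z, \qquad 0 < \frac53 P(Z) - P'(Z) Z < \overline{P} Z,
\end{equation}
\begin{equation} \label{c3}
\cS'(Z) = - \frac32 \, \frac{\frac53 P(Z) - P'(Z) Z}{Z^2}, \qquad \lim_{Z \to \infty} \cS(Z) = 0.
\end{equation}
The transport coefficients satisfy
\begin{equation} \label{c4}
\underline{\mu} (1 + \vt) \leq \mu(\vt) \leq \overline{\mu} (1 + \vt), \quad 0 \leq \eta(\vt) \leq \overline{\eta} (1 + \vt), \quad \kappa(\vt) \geq \underline{\kappa} (1 + \vt^3).
\end{equation}
All underlined and overlined constants are positive.

\subsection{Weak solutions}
\label{ws}

The notion of weak solution in \cite{CF} is adapted from \cite{ChF}, \cite[Chapter 12]{FN}. We need the following parts of it.

\subsubsection{Integrability}

We have $\vr \geq 0$, $\vt > 0$, $\intR{\vr(t,\cdot)} = m_0 \in (0,\infty)$ for all $t>0$, and
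\begin{equation} \label{w1}
\vu \in L^2_{\rm loc}(0,\infty; D^{1,2}_0), \qquad \vt - \vti \in L^2_{\rm loc}(0,\infty; W^{1,2}(R^3)).
\end{equation}
In addition,
\begin{equation} \label{w2}
\vr \log \vr \, (t, \cdot) \in L^1(R^3) \quad \mbox{for a.a. } t > 0.
\end{equation}
A stronger form of \eqref{w2} is imposed in \cite[Section 2.1.5]{CF}. We show in Section \ref{C1} that what we need from \eqref{w2} already follows from the other requirements.

\subsubsection{Equation of continuity}

Whenever $B \in C[0,\infty) \cap C^1(0,\infty)$ and $\vr B'(\vr) - B(\vr)$ extends to a bounded continuous function on $[0,\infty)$, we have, in the sense of distributions,
\begin{equation} \label{w3}
\partial_t B(\vr) + \Div (B(\vr) \vu) = \big( B(\vr) - \vr B'(\vr) \big) \Div \vu .
\end{equation}

\subsubsection{Momentum equation}

For all $\bfphi \in C^1_c((0,\infty) \times R^3; R^3)$,
\begin{equation} \label{w4}
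\int_0^\infty \intR{ \Big[ \vr \vu \cdot \partial_t \bfphi + (\vr \vu \otimes \vu - \mathbb{S}) : \Grad \bfphi + p \, \Div \bfphi \Big] } \dt = 0.
\end{equation}

\subsubsection{Ballistic energy inequality}

The ballistic energy
\[
\cE(t) = \intR{ \Big[ \frac12 \vr |\vu|^2 + \vr e - \vti \vr s + \frac{a}{3} \vti^4 \Big] }
\]
belongs to $L^1_{\rm loc}(0,\infty)$ and satisfies, in the sense of distributions,
\begin{equation} \label{w5}
\frac{{\rm d} \cE}{{\rm d} t} + \intR{ \left[ \frac{\vti}{\vt} \Big( \mathbb{S} : \Grad \vu + \frac{\kappa(\vt) |\Grad \vt|^2}{\vt} \Big) + \lambda \frac{\vt - \vti}{\vt} (\vt^4 - \vti^4) \right] } \leq 0.
\end{equation}
This is the ballistic energy balance of \cite{CF} with the constant test temperature $\vti$.

\section{Main result}
\label{M}

We measure the dissipation by
\[
\cD(t) = \| \Grad \vu \|_2^2 + \| \Grad \vt \|_2^2 + \lambda \| \vt - \vti \|_2^2 .
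\]

\begin{mdframed}
\begin{Theorem}[\bf Convergence of time averages] \label{MT}
Let $\vti > 0$ and $a, \lambda \geq 0$, and assume the constitutive relations of Section \ref{cr}. For every weak solution $(\vr, \vt, \vu)$ in the sense of Section \ref{ws} there is a constant $C$ such that, for all $T \geq 2$,
\begin{equation} \label{m1}
\frac1T \int_1^T \cD \dt \leq C \, \frac{\log T}{T}, \qquad
\frac1T \int_1^T \| \vr \|_{5/3}^{5/3} \dt \leq C \left( \frac{\log T}{T} \right)^{1/5}.
\end{equation}
In particular, if $\lambda > 0$, then
\begin{equation} \label{m2}
\lim_{T \to \infty} \frac1T \int_1^T \Big[ \| \vr \|_{L^{5/3}(R^3)}^{5/3} + \| \vt - \vti \|^2_{W^{1,2}(R^3)} + \| \vu \|^2_{D^{1,2}_0} \Big] \dt = 0.
\end{equation}
If $\lambda = 0$, the same holds with $D^{1,2}_0$ in place of $W^{1,2}(R^3)$.
\end{Theorem}
\end{mdframed}

Relation \eqref{m2} is \cite[Theorem 3.1]{CF}, where radiative cooling is present. The last assertion covers the variant $a = \lambda = 0$ stated after that theorem.

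It suffices to prove \eqref{m1} for integers $T \geq 2$, and we consider only such $T$ from now on. The notation $f \lesssim g$ means $f \leq C g$. The constants $c, C > 0$ may depend on the solution and on the constitutive relations, but not on $T$, on $t$, or on the mollification parameter $\ep$ used below.

\section{Logarithmic bounds}
\label{U}

\subsection{Two properties of the constitutive relations}

The following elementary bounds are known, cf.\ \cite[Section 4.1]{CF} and \cite{FLS}. We include the proof.

\begin{Lemma} \label{L1}
We have $\vr \vt + \vr^{5/3} \lesssim p_m$ and $0 < \cS(Z) \lesssim 1 + \log (1 + 1/Z)$.
\end{Lemma}

\begin{proof}
By \eqref{c2} and \eqref{c3}, $0 < - \cS'(Z) \lesssim 1/Z$ and $\cS(\infty) = 0$. This gives the bounds for $\cS$. The inequality $p_m \geq \underline{P} \vr \vt$ is immediate from \eqref{c2}.

Write $p_m = \vr^{5/3} Q(Z)$ with $Q(Z) = Z^{-5/3} P(Z)$. Since $Q' = \frac23 Z^{-2/3} \cS' < 0$, the function $Q$ decreases to a limit $Q_\infty$, and
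\[
Q_\infty = Q(Z) + \frac23 \int_Z^\infty z^{-2/3} \cS'(z) \,{\rm d}z \geq Z^{-2/3} \Big( \underline{P} - \frac23 \cS(Z) \Big).
\]
The right--hand side is positive for large $Z$. Thus $Q_\infty > 0$ and $p_m \geq Q_\infty \vr^{5/3}$.
\end{proof}

\subsection{Energy estimate}

Set
\[
H(\vt) = 3 \vt^4 - 4 \vti \vt^3 + \vti^4 = (\vt - \vti)^2 (3 \vt^2 + 2 \vt \vti + \vti^2) \geq 0.
\]
By \eqref{c1},
\begin{equation} \label{e0}
\cE(t) = \intR{ \Big[ \frac12 \vr |\vu|^2 + \frac32 p_m + \frac{a}{3} H(\vt) - \vti \vr \cS(Z) \Big] }.
\end{equation}
We shall bound the non--negative energy
\[
E(t) = \intR{ \Big[ \frac12 \vr |\vu|^2 + p_m + \frac{a}{3} H(\vt) \Big] }.
\]

\begin{Proposition} \label{P1}
There is $\tau \in (0,1)$, independent of $T$, such that
\begin{equation} \label{e1}
\operatorname*{ess\,sup}_{t \in (\tau, 2T)} E(t) + \int_\tau^{2T} \cD \dt \lesssim \log T .
\end{equation}
\end{Proposition}

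\begin{proof}
{\bf Step 1: Dissipation.} By \eqref{c4} and integration by parts,
\[
\intR{ \frac{\mathbb{S} : \Grad \vu}{\vt} } \geq \frac{\underline{\mu}}{2} \Big\| \Grad \vu + \Grad \vu^t - \frac23 \Div \vu \, \mathbb{I} \Big\|_2^2 = \underline{\mu} \Big( \| \Grad \vu \|_2^2 + \frac13 \| \Div \vu \|_2^2 \Big).
\]
Moreover, $\kappa(\vt) \geq \underline{\kappa} \vt^2$ and $(\vt - \vti)(\vt^4 - \vti^4) \geq \vt \vti^2 (\vt - \vti)^2$. Hence \eqref{w5} gives, for all times $\tau < t$ outside a null set,
\begin{equation} \label{e2}
\cE(t) + c \int_\tau^t \cD \ds \leq \cE(\tau) < \infty.
\end{equation}

{\bf Step 2: Renormalization.} For $0 < k \leq 1$ let
\[
B_k(\vr) = \vr \log \Big( 1 + \frac{k}{\vr} \Big), \quad B_k(0) = 0, \qquad \mbox{so that} \qquad B_k - \vr B_k' = \frac{k \vr}{k + \vr} \in \big[ 0, \min \{ k, \sqrt{k \vr} \} \big].
\]
Since $0 \leq B_k \leq B_1 \lesssim \vr^{5/6}$, we have $B_k(\vr) \vu \in L^2_{\rm loc}(0,\infty; L^1(R^3))$. Test \eqref{w3} with spatial cut--off functions $\chi_n(x) = \chi(x/n)$ increasing to $1$, and let $n \to \infty$. The flux term vanishes in the limit. Monotone convergence and the Cauchy--Schwarz inequality give
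\[
\intR{ B_k(\vr(t)) } \leq \intR{ B_1(\vr(\tau)) } + \sqrt{k m_0} \int_\tau^t \| \Div \vu \|_2 \ds .
\]
This holds for all $\tau < t$ outside a null set, which can be taken to be the same for the countably many values $k = 1/T$.

By \eqref{w2} and the bound $B_1(\vr) \leq \vr \log 2 + \vr |\log \vr|$, we can fix $\tau \in (0,1)$ outside both null sets so that $B_1(\vr(\tau)) \in L^1(R^3)$. Choosing $k = 1/T$, we obtain
\begin{equation} \label{e3}
\intR{ B_{1/T}(\vr(t)) } \lesssim 1 + \Big( \int_\tau^t \cD \ds \Big)^{1/2} \quad \mbox{for a.a. } t \in (\tau, 2T).
\end{equation}

{\bf Step 3: Entropy.} We have
\[
1 + \frac1Z = 1 + \frac{\vt^{3/2}}{\vr} \leq T \, (1 + \vt)^{3/2} \Big( 1 + \frac{1}{T \vr} \Big).
\]
Take logarithms and apply Lemma \ref{L1}. Since $\log(1 + \vt)$ is sublinear and $\vr \vt \lesssim p_m$, we get
\[
\vti \vr \cS(Z) \leq C \big( \vr \log T + \vr \log (1 + \vt) + B_{1/T}(\vr) \big) \leq \frac12 p_m + C' \big( \vr \log T + B_{1/T}(\vr) \big).
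\]
We insert this in \eqref{e0} and use \eqref{e2}, \eqref{e3}. For a.a.\ $t \in (\tau, 2T)$,
\[
E(t) + c \int_\tau^t \cD \ds \leq C \log T + C \Big( \int_\tau^t \cD \ds \Big)^{1/2}.
\]
Young's inequality absorbs the last term, and \eqref{e1} follows.
\end{proof}

\subsection{Pressure estimate}

Let $\Grad \Del^{-1}$ denote convolution with $x / (4 \pi |x|^3)$, so that $\Div \Grad \Del^{-1} f = f$. We use the bounds
\begin{equation} \label{CZ}
\begin{gathered}
\| \Grad \Del^{-1} f \|_6 \lesssim \| f \|_2, \qquad \| \Grad^2 \Del^{-1} f \|_q \leq C_q \| f \|_q \quad (1 < q < \infty), \\
\| \Grad \Del^{-1} f \|_2 + \| \Grad \Del^{-1} f \|_\infty \lesssim \| f \|_1 + \| f \|_\infty .
\end{gathered}
\end{equation}
The first two are the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities \cite[Chapters II, III, V]{St}. The third is Young's inequality, because the kernel lies in $L^1 + (L^2 \cap L^\infty)$.

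\begin{Proposition} \label{P2}
The function $\beta = \vr / (1 + \vr)$ satisfies
\begin{equation} \label{p1}
\int_1^T \intR{ \vr^{5/3} \beta } \dt \lesssim \sqrt{T \log T}.
\end{equation}
\end{Proposition}

\begin{proof}
{\bf Step 1: The test function.} As $0 \leq \beta \leq \min \{ 1, \vr \}$, the function $\beta$ is bounded in $L^1 \cap L^\infty(R^3)$ uniformly in time. By \eqref{w3},
\[
\partial_t \beta = \beta^2 \Div \vu - \Div (\beta \vu).
\]
Let $[\, \cdot \,]_\ep$ denote convolution in $x$ with a standard non--negative mollifier, and put $\vw = \Grad \Del^{-1} [\beta]_\ep$. Then
\[
\Div \vw = [\beta]_\ep, \qquad \partial_t \vw = \Grad \Del^{-1} [\beta^2 \Div \vu]_\ep - \Grad \Del^{-1} \Div [\beta \vu]_\ep .
\]
Hence \eqref{CZ} yields, uniformly in $\ep$ and for each fixed $1 < q < \infty$,
\begin{equation} \label{p2}
\| \vw \|_2 + \| \vw \|_\infty + \| \Grad \vw \|_q \lesssim 1, \qquad \| \partial_t \vw \|_6 \lesssim \| \Div \vu \|_2 + \| \vu \|_6 \lesssim \cD^{1/2}.
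\end{equation}
For fixed $\ep$, the field $\Grad \vw$ is also bounded, and $\vw \in W^{1,2}_{\rm loc}(0,\infty; W^{j,6}(R^3))$ for every $j$.

{\bf Step 2: The identity.} Define
\[
\Pi = p - \frac{a}{3} \vti^4 - \frac{4a}{3} \vti^3 (\vt - \vti), \qquad \mathbb{G} = \mathbb{S} - \vr \vu \otimes \vu - \frac{4a}{3} \vti^3 (\vt - \vti) \mathbb{I}.
\]
Then \eqref{w4} is the weak form of $\partial_t (\vr \vu) + \Grad \Pi = \Div \mathbb{G}$. Since $\Pi - p_m = \frac{a}{3} (\vt - \vti)^2 (\vt^2 + 2 \vt \vti + 3 \vti^2)$, we have
\begin{equation} \label{p3}
\vr^{5/3} \lesssim p_m \leq \Pi \leq p_m + a H(\vt).
\end{equation}
By \eqref{c4}, $|\mathbb{S}| \lesssim (1 + |\vt - \vti|) |\Grad \vu|$. By Proposition \ref{P1} and the finiteness of the mass,
\begin{equation} \label{p4}
\| \vr \|_{3/2} + \| \vr \|_{5/3} + \| \vr \vu \|_1 \lesssim 1 + E \lesssim \log T \quad \mbox{a.e. in } (\tau, 2T).
\end{equation}
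Together with \eqref{w1}, these bounds show that, on the time interval $(\tau, 2T)$,
\[
\Pi, \ \mathbb{G} \in L^1_t L^1_x + L^1_t L^2_x, \qquad \vr \vu \in L^\infty_t L^1_x \cap L^2_t L^{6/5}_x .
\]

Choose $\psi \in C^1_c(\tau, 2T)$ with $0 \leq \psi \leq 1$, $\psi = 1$ on $[1,T]$, and $\int |\psi'| \dt = 2$. Mollification in time shows that $\bfphi = \psi \chi_n \vw$ is admissible in \eqref{w4}. For fixed $\ep$ we have
\[
|\Grad (\chi_n \vw)| \lesssim |\vw| + |\Grad \vw| \in L^\infty_t (L^2_x \cap L^\infty_x),
\]
and $\partial_t \vw \in L^2_t L^6_x$. We may therefore let $n \to \infty$ by dominated convergence:
\begin{equation} \label{p5}
\int_\tau^{2T} \!\! \psi \intR{ \Pi \, [\beta]_\ep } \dt = \int_\tau^{2T} \!\! \intR{ \Big[ \psi \, \mathbb{G} : \Grad \vw - \psi \, \vr \vu \cdot \partial_t \vw - \psi' \vr \vu \cdot \vw \Big] } \dt .
\end{equation}

{\bf Step 3: The estimate.} The inequalities of H\"older and Sobolev, together with \eqref{p2} and \eqref{p4}, give
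\begin{align*}
\| \mathbb{S} : \Grad \vw \|_1 &\lesssim \| \Grad \vu \|_2 \big( \| \Grad \vw \|_2 + \| \vt - \vti \|_6 \| \Grad \vw \|_3 \big) \lesssim \cD^{1/2} + \cD, \\
\| (\vt - \vti) \Div \vw \|_1 &\leq \| \vt - \vti \|_6 \| \beta \|_{6/5} \lesssim \cD^{1/2}, \\
\| \vr \vu \otimes \vu : \Grad \vw \|_1 &\leq \| \vr \|_{5/3} \| \vu \|_6^2 \| \Grad \vw \|_{15} \lesssim \cD \log T, \\
\| \vr \vu \cdot \partial_t \vw \|_1 &\leq \| \vr \|_{3/2} \| \vu \|_6 \| \partial_t \vw \|_6 \lesssim \cD \log T, \\
\| \vr \vu \cdot \vw \|_1 &\leq \| \vr \vu \|_1 \| \vw \|_\infty \lesssim \log T.
\end{align*}
By \eqref{e1}, the right--hand side of \eqref{p5} is thus at most a constant times
\[
\int_\tau^{2T} \cD^{1/2} \dt + \log T \int_\tau^{2T} \cD \dt + \log T \lesssim \sqrt{T \log T} + \log^2 T \lesssim \sqrt{T \log T}.
\]
Letting $\ep \to 0$ and using \eqref{p3} and Fatou's lemma, we obtain \eqref{p1}.
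\end{proof}

\section{Long time behaviour, end of the proof}
\label{L}

The first bound in \eqref{m1} is contained in Proposition \ref{P1}. For the second, set
\[
X = \frac1T \int_1^T \intR{ \vr^{5/3} \beta } \dt .
\]
Since $\vr = \vr \beta + \beta$ and $\beta \leq \vr$,
\[
\vr^{5/3} = \vr^{5/3} \beta + \vr^{2/3} \beta \leq \vr^{5/3} \beta + \vr^{3/5} \big( \vr^{5/3} \beta \big)^{2/5}.
\]
H\"older's inequality and Proposition \ref{P2} now give
\[
\frac1T \int_1^T \| \vr \|_{5/3}^{5/3} \dt \leq X + m_0^{3/5} X^{2/5} \lesssim \left( \frac{\log T}{T} \right)^{1/5}.
\]
This completes the proof of Theorem \ref{MT}. \qed

\section{Concluding remarks}
\label{C}

\subsection{The integrability condition on the density}
\label{C1}

Condition \eqref{w2} served only to ensure that $B_1(\vr(\tau)) \in L^1(R^3)$. This property holds for a.a.\ $\tau$ even without \eqref{w2}, so the condition may be dropped from Theorem \ref{MT}.

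Indeed, fix a time at which $\vu \in D^{1,2}_0$, $\vt - \vti \in W^{1,2}(R^3)$, and the integrand in \eqref{e0} is integrable. Let $A = \{ \vr \leq 1, \ \vt \geq \vti/2 \}$. The complement of $A$ has finite measure and $B_1 \leq 1$, so only $A$ matters.

By \eqref{c2}, $P(0) = 0$ and $P'(0) > 0$. Then \eqref{c3} shows that $Z \cS'(Z) \to - P'(0)$ as $Z \to 0$. Since $Z \lesssim \vr \leq 1$ on $A$, it follows that
\[
B_1(\vr) \lesssim \vr \log (1 + 1/Z) \lesssim \vr \cS(Z), \qquad p_m \lesssim \vr \vt \qquad \mbox{on } A.
\]
The functions $\vr |\vu|^2$, $\vr \vt$ and $H(\vt)$ are integrable over $A$ by the Sobolev embedding. Hence so is the remaining term $\vr \cS(Z)$ in \eqref{e0}, and therefore so is $B_1(\vr)$.

\subsection{Growth of the entropy}

It is shown in \cite[Section 7]{CF} that $\intR{\vr \log \vr}$ tends to $-\infty$ along a sequence of times. Our estimates identify the order of this divergence. On the one hand, $- \vr \log \vr \leq B_{1/T}(\vr) + \vr \log T$, and we can use \eqref{e1}, \eqref{e3}. On the other hand, we can apply Jensen's inequality for the probability measure $\vr \dx \dt / (m_0 (T-1))$, followed by \eqref{m1}. For large $T$ we obtain
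\[
- C \log T \leq \frac{1}{T-1} \int_1^T \intR{ \vr \log \vr } \dt \leq \frac{3 m_0}{2} \log \left( \frac{1}{m_0 (T-1)} \int_1^T \| \vr \|_{5/3}^{5/3} \dt \right) \leq - c \log T .
\]
Thus the logarithm lost in Step 3 of Proposition \ref{P1} is the true size of this term. We make no claim that the rates in \eqref{m1} are optimal. Nor does our argument reprove the bounded absorbing set of \cite{CF}, which remains of interest in its own right.

\end{document}
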